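\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbb{H}}

\title{A short proof of the adsorption threshold for\\ self-avoiding walks on the rotated honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaton proved that self-avoiding walks in the rotated honeycomb half-plane adsorb at surface fugacity $2.455\ldots$, as predicted by Batchelor, Bennett-Wood and Owczarek. We give a short proof, including the existence of the free energy. The only result on self-avoiding walks that we assume is the value of the bulk connective constant. Adsorption follows from a linear recursion in finite rectangles, and the decay of critical bridges follows from one reflection in a right triangle. The proof uses no unfolding, no growth constants of strips, and no renewal or ergodic theory.
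\end{abstract}

\section{Introduction}

\subsection*{The model and the theorem}

Draw the honeycomb lattice with unit edges, some of them horizontal. We write $(s,t)$ for the point with Cartesian coordinates $(3s/2,\sqrt3\,t/2)$; angles are always Euclidean. The horizontal edges have midpoints $(j,k)\in\mathbb Z^2$ with $j+k$ even. The right end of the edge at $(j,k)$ is joined to the left ends of the edges at $(j+1,k\pm1)$.

\emph{Row} $k$ consists of the vertices with $t=k$. The vertices with $j<s<j+1$ form a \emph{column}, which is a vertical zigzag with one vertex in each row. The lines $s=j$ and $t=k$ are mirror lines of the lattice. The half-plane $\HH$ consists of the rows $k\ge0$, and its \emph{surface} is row $0$. Let $o$ be the right end of the edge at $(0,0)$.

A \emph{path} $\gamma$ is a finite sequence of distinct vertices, consecutive ones being adjacent. It has $|\gamma|$ vertices, of which $m(\gamma)$ lie in the surface. Let $c_n$ count the $n$-vertex paths from a given vertex in the whole lattice, with $c_0=1$. We use the theorem of Duminil-Copin and Smirnov \cite{DCS}:
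\begin{equation}\label{eq:mu}
\lim_{n\to\infty}c_n^{1/n}=\mu:=\sqrt{2+\sqrt2}=2\cos\frac\pi8 .
\end{equation}
Throughout, $x=1/\mu$. Let $Z_n(y)$ be the sum of $y^{m(\gamma)}$ over the $n$-vertex paths in $\HH$ that start at $o$.

\begin{theorem}[Beaton \cite{B}]\label{thm:main}
For every $y>0$ the limit $\mu(y)=\lim_n Z_n(y)^{1/n}$ exists. It satisfies $\mu(y)=\mu$ for $y\le y_*$ and $\mu(y)>\mu$ for $y>y_*$, where
\[
y_*=\sqrt{\frac{2+\sqrt2}{1+\sqrt2-\sqrt{2+\sqrt2}}}=2.455\ldots
\]
\end{theorem}

We also use \emph{walks}: simple curves in the lattice that start and end at midpoints of edges (\emph{mid-edges}). For a walk, $|\gamma|$ and $m(\gamma)$ refer to the vertices it visits. Beaton's partition function $C_n^+(y)$ counts $n$-vertex half-plane walks from the mid-edge $(0,0)$. It has the same growth rate as $Z_n(y)$, because
\[
C_n^+(y)\le4Z_n(y),\qquad Z_{n+2}(y)\le2\max(1,y)^2\,C_n^+(y).
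\]
For the first bound, forget the two terminal half-edges. For the second, add or remove a half-edge so that the path starts at $(0,0)$, and stop at the mid-edge after $n$ vertices.

\subsection*{Previous work}

The value $y_*$ was predicted in \cite{BBO}. Beaton's proof follows that of Beaton, Bousquet-M\'elou, de Gier, Duminil-Copin and Guttmann \cite{BBDDG} for the other orientation of the surface, where the threshold is $1+\sqrt2$. Besides a surface version of the identity of \cite{DCS}, it has three ingredients.
\begin{enumerate}
\item[(a)] The existence of $\mu(y)$, proved by adapting the unfolding argument of \cite{HTW} to a lattice with no vertical mirror lines through its vertices.
\item[(b)] The theory of growth constants in strips, adapted from \cite{JOW}. Arches, bridges and all walks have the same growth constant, which increases strictly with the height and converges to $\mu(y)$. The strip thresholds then converge to the half-plane threshold.
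\item[(c)] The fact that the critical weight of bridges of height $T$ tends to $0$. The proof uses Kesten's relation, renewal theory, the ergodic theorem, diamond points and the stick-breaking argument of \cite{DCH}.
\end{enumerate}
For the other orientation, Glazman and Manolescu \cite{GM} gave a much shorter proof of (c) by concatenating walks in three equilateral triangles. Krachun and Panagiotis \cite{KP} then proved polynomial decay, and the preprint \cite{OAI} obtains the order $T^{-1/4}$. The simplest previous route to Theorem~\ref{thm:main} that we know is Beaton's, with (c) replaced by the argument of \cite{GM} and a transfer between the two orientations.

\subsection*{What is new}

The theorem is Beaton's; our contribution is a simpler proof.
\begin{itemize}
\item Ingredient (b) is eliminated. For $y>y_*$ we obtain a recursion $B_{L+2}\ge(1+\eta)B_L$ between finite sums, which gives exponential growth directly. For $y<y_*$ it suffices to cut a path twice.
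\item Ingredient (a) is replaced by one inequality, \eqref{eq:exist}, which involves no unfolding.
\item Ingredient (c) is proved directly in the rotated orientation, using a single right triangle. The point is to keep the imaginary part of the identity of \cite{DCS}.
\item The surface identity is derived from a boundary starting point. It needs no symmetrisation and has no polygon term, and $y_*$ is read off from one forced U-turn.
\end{itemize}

Several devices are borrowed. Lemma~\ref{lem:flow} is the identity of \cite{DCS}, presented as a conservation law on a tree, as in \cite{OAI}. Cutting at an extreme vertex goes back to \cite{HW}, and maximising over starting points is standard (see, e.g., \cite{DGHM}). The cut at the last surface contact appears in \cite{BBDDG,B}, as does the combination of a reflection with the Cauchy--Schwarz inequality, used there in rectangles. From \cite{GM} we take the ideas of playing triangles against the summability of arches, and of extending a walk along a fresh column.

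\section{Existence of the limit}

For $y\ge1$, let $M_n$ be the supremum over $v\in\HH$ of the sum of $y^{m(\gamma)}$ over the $n$-vertex paths in $\HH$ that start at $v$. Put $M_0=1$.

\begin{lemma}\label{lem:exist}
For $y\ge1$, both $Z_n(y)^{1/n}$ and $M_n^{1/n}$ converge to the same finite limit $\mu(y)\ge\mu$. For $0<y<1$, $Z_n(y)^{1/n}$ converges to $\mu(1)$.
\end{lemma}

\begin{proof}
Let $y\ge1$. Splitting a path gives $M_{n+k}\le3M_nM_k$, and starting far from the surface gives $M_n\ge c_n$. By Fekete's lemma, $M_n^{1/n}$ has a finite limit $\lambda\ge\mu$. Clearly $Z_n(y)\le M_n$.

Call an $n$-vertex path in $\HH$ a \emph{block} if one of its ends lies in its lowest row. The blocks with a given first vertex have total weight at most $4Z_n(y)$. Indeed, orient a block from a lowest end (two cases), and translate that end to an end of the edge at $(0,0)$ (two cases). In each case this map is injective and does not decrease $m$.

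Every path in $\HH$ with $2n$ vertices contains a block, which starts or ends at a lowest vertex of the path. Summing over the number $j$ of vertices before the block gives
\begin{equation}\label{eq:exist}
M_{2n}\le36\,Z_n(y)\sum_{j=0}^nM_jM_{n-j}.
\end{equation}
The left side is $\lambda^{2n+o(n)}$ and the sum is $\lambda^{n+o(n)}$. Hence $Z_n(y)\ge\lambda^{n-o(n)}$.

For $y<1$ we have $yZ_{n-1}(1)\le Z_n(y)\le Z_n(1)$. The lower bound counts the paths that step from $o$ to row $1$ and never return to the surface.
\end{proof}

\section{The conservation law}

We use rectangles and triangles $P$ with a horizontal top side, whose sides lie on lines
\[
t=j+\tfrac12,\qquad s=j,\qquad s+t=2j+1\qquad(j\in\mathbb Z).
\]
These lines meet the lattice only at mid-edges. Edges cross the horizontal lines at angle $\pm\pi/6$ to the normal, and cross the other lines perpendicularly.

Fix a mid-edge $a$ in the interior of the top side, and consider walks in $P$ from $a$. Measure directions counterclockwise from straight down, so that the initial direction is $\theta_a=\pm\pi/6$. Let $\theta(\gamma)\in\mathbb R$ be $\theta_a$ plus the total signed turning of $\gamma$, and put
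\[
\varphi(\gamma)=x^{|\gamma|}e^{3\ii\theta(\gamma)/8}.
\]

An \emph{exit} is a nontrivial walk that ends on $\partial P$. Let $\nu\in[-\pi,\pi]$ be the direction of the outward normal at its endpoint. On the top side we take $\nu=\pi$ to the right of $a$ and $\nu=-\pi$ to the left. An exit together with an arc of $\partial P$ forms a simple closed polygon, whose total turning is $\pm2\pi$. Therefore
\begin{equation}\label{eq:angles}
\theta(\gamma)=\nu\pm\tfrac\pi6\ \text{ on horizontal sides},\qquad
\theta(\gamma)=\nu\ \text{ on the other sides}.
\end{equation}
In particular $|\theta(\gamma)|\le7\pi/6$, so every exit satisfies
\begin{equation}\label{eq:pos}
\cos\tfrac38\theta(\gamma)\ge\cos\tfrac{7\pi}{16}>0 .
\end{equation}

\begin{lemma}[\cite{DCS}]\label{lem:flow}
The sum of $\varphi(\gamma)$ over all exits equals $e^{3\ii\theta_a/8}$.
\end{lemma}

\begin{proof}
Ordered by extension, the walks in $P$ from $a$ form a finite tree rooted at the trivial walk. A walk that is not an exit points towards a vertex $v$ in $P$. If $v$ is unvisited, the walk has two children. Their values of $\varphi$ add up to that of the parent, since $x(e^{\ii\pi/8}+e^{-\ii\pi/8})=1$. So the sum of $\varphi$ over the leaves is $e^{3\ii\theta_a/8}$.

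The leaves are the exits and the \emph{trapped} walks, for which $v$ has already been visited. A trapped walk consists of a stem from $a$ to $v$, followed by a cycle through $v$ without its last half-edge. Reversing the cycle pairs off the trapped walks, and paired walks visit the same vertices.

The stem starts on $\partial P$, so it lies outside the cycle. Hence the counterclockwise walk of a pair turns by $-\pi/3$ at $v$, and by a total of $2\pi-\pi/3$ at the other vertices of the cycle. After their common stem, the two walks thus turn by $4\pi/3$ and $-4\pi/3$. Their contributions cancel, because $e^{\ii\pi/2}+e^{-\ii\pi/2}=0$.
\end{proof}

We now add the surface. For $T\ge1$ and odd $L\ge1$, let
\[
R_{T,L}=\{|s|\le L,\ -\tfrac12\le t\le T+\tfrac12\},\qquad a=(\tfrac12,T+\tfrac12),
\]
and delete the half-edges below row $0$. As $L$ is odd, the vertical sides cut no surface edge. Exits now end on the top side, or on a vertical side in one of the rows $1,\dots,T$.

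For $y\ge0$, give each path or walk the weight $w(\gamma)=x^{|\gamma|}y^{m(\gamma)}$, with $0^0=1$. A \emph{landing} is a walk in $R_{T,L}$ from $a$ whose last half-edge descends from row $1$ towards row $0$. It may have visited the surface earlier. Let $B_{T,L}(y)$ be the total weight of the landings.

\begin{lemma}\label{lem:surface}
Put $\kappa(y)=(1-y^2/y_*^2)\cos\frac\pi{16}$. In $R_{T,L}$,
\begin{equation}\label{eq:surface}
\sum_{\gamma\ \mathrm{exit}}w(\gamma)\cos\tfrac38\theta(\gamma)+\kappa(y)B_{T,L}(y)=\cos\tfrac\pi{16}.
\end{equation}
\end{lemma}

\begin{proof}
Repeat the previous proof with $w(\gamma)\cos\frac38\theta(\gamma)$ in place of $\varphi(\gamma)$. This quantity is conserved at vertices outside the surface, and trapped walks still cancel in pairs. It remains to see what happens after a landing $\gamma$.

Surface vertices now have degree two. So $\gamma$ has visited neither end of the surface edge ahead of it, since such a visit would already have used its final mid-edge. Also $\theta(\gamma)=\pm\pi/6$, as one sees by applying \eqref{eq:angles} to the continuation of $\gamma$ through the deleted half-edge.

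The walk is now forced to make a U-turn along the surface edge. This multiplies its weight by $x^2y^2$ and changes $\theta$ from $\pm\pi/6$ to $\pm5\pi/6$. The amount lost is therefore
\[
w(\gamma)\bigl(\cos\tfrac\pi{16}-x^2y^2\cos\tfrac{5\pi}{16}\bigr).
\]
This equals $\kappa(y)w(\gamma)$, because
\[
\frac{\cos(5\pi/16)}{\cos(\pi/16)}=1+2\cos\frac\pi4-2\cos\frac\pi8=1+\sqrt2-\sqrt{2+\sqrt2}=\frac1{x^2y_*^2}.
\]
The value $\cos\frac\pi{16}$ at the root is the sum over the exits plus the sum of these losses.
\end{proof}

\section{Bridges vanish}

There is no surface in this section, and a walk has weight $x^{|\gamma|}$. A \emph{bridge} of height $T$ is a walk that runs from a line $t=j+\frac12$ to one of the lines $t=j+\frac12\pm T$ and stays between the two. Let $b_T$ be the total weight of such bridges with a given starting mid-edge and a given direction, up or down. By symmetry, $b_T$ does not depend on these choices. It is finite, by Lemma~\ref{lem:flow} and \eqref{eq:pos} applied to wider and wider rectangles.

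\begin{lemma}\label{lem:bridge}
$b_T\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Work in the half-plane $t\le\frac12$, and sum over walks from both of the mid-edges $(\pm\frac12,\frac12)$. These are mirror images of each other, so Lemma~\ref{lem:flow} gives the total $2\cos\frac\pi{16}$.

An \emph{arch} is such a walk that returns to the line $t=\frac12$. By Lemma~\ref{lem:flow} and \eqref{eq:pos} in large rectangles, the total weight $A$ of all arches is finite. Thus
\[
\Delta=2\cos\tfrac\pi{16}-\sum_{\gamma\ \mathrm{arch}}\varphi(\gamma)
\]
is well defined. It is \emph{real}, because reflection in $s=0$ conjugates $\varphi$.

For a polygon $P$ with top side on $t=\frac12$, let $\Phi(P)$ be the sum of $\varphi$ over the exits through the other sides. By Lemma~\ref{lem:flow} and dominated convergence,
\begin{equation}\label{eq:escape}
\Phi(P)\to\Delta\quad\text{as $P$ exhausts the half-plane.}
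\end{equation}

Apply this to the right triangles
\[
P_k=\{t\le\tfrac12,\ s\le k,\ s+t\ge-2k-1\},\qquad k\ge1 .
\]
Let $U_k$ and $V_k$ be the total weights of the exits through the hypotenuse and the vertical side. By \eqref{eq:angles}, these exits have $\theta=-\pi/6$ and $\theta=\pi/2$ respectively. So $U_ke^{-\ii\pi/16}+V_ke^{3\ii\pi/16}\to\Delta$. Multiplying by $e^{\ii\pi/16}$ and taking imaginary parts gives
\begin{equation}\label{eq:V}
V_k\sin\tfrac\pi4\to\Delta\sin\tfrac\pi{16}.
\end{equation}

The vertical side contains at most $3k$ mid-edges $q$. Let $V_k(q)$ be the weight of the exits ending at $q$. Given two such exits, follow the first, and then follow backwards the mirror image of the second in the line $s=k$. The two halves lie on opposite sides of this line, so the result is an arch. It ends at one of the points $(2k\pm\frac12,\frac12)$, and hence determines $k$, $q$ and both exits. By the Cauchy--Schwarz inequality,
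\[
\sum_{k\ge1}\frac{V_k^2}{3k}\le\sum_{k\ge1}\sum_qV_k(q)^2\le A<\infty .
\]
Thus $\liminf_kV_k=0$, and \eqref{eq:V} forces $\Delta=0$.

Finally, let $Q_T=\{|s|\le L,\ \frac12-T\le t\le\frac12\}$, with $L\ge T$ so large that $Q_T$ contains at least half of the bridge weight from each starting point. By \eqref{eq:angles}, \eqref{eq:pos} and \eqref{eq:escape}, we have $b_T\cos\frac\pi{16}\le\operatorname{Re}\Phi(Q_T)\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection*{No adsorption for $y\le y_*$}

First let $1\le y<y_*$, so that $0<\kappa(y)<1$. By \eqref{eq:pos} and \eqref{eq:surface}, $B_{T,L}(y)\le1/\kappa(y)$ for all $T$ and $L$.

A \emph{descent} from a vertex $v$ is a path in $\HH$ that starts at $v$, ends on the surface, and never rises above the row of $v$. We claim that the descents from $v$ have total weight $w$ at most
\[
K=(xy+x^2y^2)/\kappa(y).
\]
This is clear if $v$ is in row $0$. If $v$ is in row $T\ge1$, we may assume by symmetry that it is the vertex just below $a$. A descent ends with a run of one or two surface vertices. Removing this run and adding a half-edge at each end gives a landing in $R_{T,L}$, for all large $L$. The landing and the length of the run determine the descent, which proves the claim.

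Now take a path counted by $Z_n(y)$ and cut it just after its last surface vertex. The second part avoids the surface and has some number $k\le n$ of vertices. For a given first part, the possible second parts have total weight at most $3x^kc_k$.

Cut the first part again at its first highest vertex $v$. This gives two descents from $v$, one of them traversed backwards. They share only the vertex $v$, whose weight is at least $x$. There are $O(n^2)$ possible positions for $v$, so by \eqref{eq:mu}
\[
x^nZ_n(y)\le O(n^2)\cdot\frac{K^2}{x}\cdot\max_{k\le n}3x^kc_k=e^{o(n)} .
\]
With Lemma~\ref{lem:exist}, this gives $\mu(y)=\mu$ for all $0<y<y_*$.

For such $y$ we also have $Z_n(y_*)\le(y_*/y)^nZ_n(y)$, so $\mu\le\mu(y_*)\le(y_*/y)\mu$. Letting $y\uparrow y_*$ gives $\mu(y_*)=\mu$.

\subsection*{Adsorption for $y>y_*$}

Put $\delta=-\kappa(y)>0$. By Lemma~\ref{lem:bridge} we can fix $T$ with $x^2y^2b_T\le\delta/2$. Write $B_L=B_{T,L}(y)$. Among the exits of $R_{T,L}$ that visit the surface, let $N_L$ be the total weight of those ending on the top side, and $E_L$ that of those ending on a vertical side.

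Subtract \eqref{eq:surface} at fugacity $0$ from \eqref{eq:surface} at fugacity $y$. The exits that avoid the surface cancel. Bounding the remaining cosines by $1$ gives
\[
N_L+E_L\ge\delta B_L+\kappa(0)B_{T,L}(0)\ge\delta B_L .
\]
Cut at its last visit to the surface, an exit counted by $N_L$ splits into a landing, a U-turn and a bridge of height $T$. Hence $N_L\le x^2y^2b_TB_L\le\delta B_L/2$, and so
\[
E_L\ge\delta B_L/2 .
\]

Extend an exit counted by $E_L$ into the column just outside $R_{T,L}$, and then down that column to the line $t=\frac12$. This adds at most $T$ vertices, none of them in the surface. The result is a landing in $R_{T,L+2}$ that is not contained in $R_{T,L}$, and distinct exits give distinct landings. Therefore
\[
B_{L+2}\ge B_L+x^TE_L\ge(1+\eta)B_L,\qquad\text{where }\eta=\delta x^T/2>0 .
\]

The walk straight down the column below $a$ shows that $B_1\ge x^T$. On the other hand, a landing is determined by its path of vertices, and $R_{T,L}$ has $2L(T+1)$ vertices. By Lemma~\ref{lem:exist}, as $L\to\infty$ through odd values,
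\[
x^T(1+\eta)^{(L-1)/2}\le B_L\le\sum_{n\le2L(T+1)}x^nM_n=\bigl(x\mu(y)\bigr)^{2L(T+1)}e^{o(L)} .
\]
It follows that
\[
\mu(y)\ge\mu\,(1+\eta)^{1/(4T+4)}>\mu .
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
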